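\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\bw}{\mathbf w}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\renewcommand{\l}{\lambda}
\renewcommand{\a}{\alpha}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\conv}{conv}

\begin{document}

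\title[The product formula at infinity]{Asymptotics of the Heckman--Opdam product formula, faces of the Horn cone, and positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 33C67; secondary: 43A62, 43A90, 53D20}
\keywords{Hypergeometric functions, root systems, product formula, positive convolution, Horn's problem}

\begin{abstract}
The kernel of the product formula for the Heckman--Opdam hypergeometric functions is a function of three points of a Weyl chamber. For all root systems and all positive multiplicities, we compute its limits at infinity along faces of the Horn cone. We deduce that on this cone, outside arbitrarily thin neighborhoods of finitely many hyperplanes, the kernel is positive and comparable to the volume function of Horn's problem as soon as two of the three points are far enough from the walls. For reduced root systems with constant multiplicity, one point far from the walls suffices.
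\end{abstract}

\maketitle

\section*{Introduction}

The spherical functions on a Riemannian symmetric space of the noncompact type satisfy a product formula
\begin{equation}\label{eq:product}
\varphi_\l(x)\varphi_\l(y)=\int \varphi_\l(z)\,d(\delta_x*\delta_y)(z),
\end{equation}
in which $\delta_x*\delta_y$ is a probability measure on the closed Weyl chamber. Heckman and Opdam \cite{HO,HS} attached hypergeometric functions $\varphi_\l$ to every triple $(\fa,\Sigma,m)$ formed by a Euclidean space, a root system and a positive multiplicity function. By the Paley--Wiener theory of \cite{Opdam}, formula (\ref{eq:product}) still holds for these functions with a compactly supported distribution $\delta_x*\delta_y$. In general there is no group from which to read off its sign.

Narayanan, Pasquale and Pusti \cite{NPP} determined the bounded hypergeometric functions, which are the candidates for the characters of a convolution algebra. They ended their paper with the problem of finding a positive convolution structure for arbitrary triples. Apart from symmetric spaces, positivity is known in rank one, by Flensted-Jensen and Koornwinder \cite{FK}, and for families of type $BC$ obtained from Grassmannians, by R\"osler \cite{Ro} and Voit \cite{Vo}. We refer to \cite{RV} for a recent survey. McSwiggen and Sahi \cite{MS} have proved that $\l\mapsto\varphi_\l(y)$ is always the Laplace transform of a positive measure. Their result can be viewed as the limiting case of (\ref{eq:product}) in which $y$ is fixed and $x$ tends to infinity away from the walls. In that limit the walls play no role. They cannot be avoided when $x$ and $y$ are both large, and this is the situation considered here.

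On the open chamber, $\delta_x*\delta_y$ is given, up to a positive elementary factor, by a kernel $\cK$ which is symmetric in three variables; see (\ref{eq:density}). For complex groups, $\cK$ is a multiple of the volume function $\cV$ of Horn's problem on sums of adjoint orbits. The support of $\cV$ in the product of three chambers is the Horn cone $\cH$. It depends only on the Weyl group.

Our main result is Theorem \ref{thm:main}. It applies to every triple $(\fa,\Sigma,m)$, reduced or not, with no lower bound on the multiplicities. Fix $\delta>0$, and remove from $\cH$ the $\delta$-neighborhoods of the walls and of finitely many other hyperplanes. Then there are $R$ and $C$ so that
\[
0<C^{-1}\cV(\xi)\le \cK(\xi)\le C\,\cV(\xi)
\]
at every remaining point $\xi=(\xi_1,\xi_2,\xi_3)$ for which \emph{two} of the $\xi_j$ are at distance at least $R$ from the walls. No condition is imposed on the relative sizes of the $\xi_j$. If $\Sigma$ is reduced and $m$ is constant, which is automatic in types $A$, $D$ and $E$, then \emph{one} $\xi_j$ far from the walls is enough.

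This does not solve the problem of \cite{NPP}. The theorem says nothing about the thin neighborhoods just removed, nor about points whose three components are all near the walls. Outside $\cH$ we estimate $\cK$ but do not determine its sign.

The proof has two parts. The first is analytic. The Harish-Chandra expansion writes $\cK$ as a pseudodifferential operator applied to $\cV$. Its order is positive for small multiplicities, and the individual terms of the expansion can be much larger than their sum. We therefore never separate them. Instead, we use a local translation invariance of the Fourier transform of $\cV$, together with the Brunn--Minkowski inequality for $\cV$, which goes back to Okounkov \cite{Ok}. The problem is then reduced to the limits of $\cV$ at infinity.

The second part is geometric. We compute these limits along every face of $\cH$ on which one variable is regular, including faces contained in walls for the other two. On such a face the symbol is a quotient of $c$-functions with no apparent positivity. A second variation argument on adjoint orbits shows that the unwanted factors cancel. For regular faces, the count involved is the one behind the Levi-movability of Belkale and Kumar \cite{BK}; see also \cite{Re}. To treat unequal multiplicities we need it for each root length separately. We obtain this by comparing a compact group with its Langlands dual.

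Along the way we prove:
\begin{enumerate}
\item an asymptotic formula $\cK\sim \mathrm{const}\cdot\cV$ in the interior of $\cH$, with a uniform error term, and an estimate for $\cK$ outside $\cH$ (Theorem \ref{thm:bulk});
\item a formula for the limits of $\cV$ along faces (Proposition \ref{prop:T});
\item a formula for the corresponding limits of $\cK$, in terms of rank-one $c$-functions and hypergeometric functions of parabolic subsystems (Theorem \ref{thm:profile}).
\end{enumerate}

\section{Notation and preliminaries}

We use the normalizations of \cite{NPP}, and we identify the $l$-dimensional Euclidean space $\fa$ with its dual. All objects below factor over the irreducible components of $\Sigma$, so we assume that $\Sigma$ is irreducible. Let $W$ be the Weyl group, $\Sigma^+$ a positive system, $\Pi=\{\a_1,\dots,\a_l\}$ the simple roots, and $\omega_1,\dots,\omega_l$ the dual basis. Let $\Sigma_0$ be the set of indivisible roots, $\Sigma_0^+=\Sigma_0\cap\Sigma^+$ and $p=|\Sigma_0^+|$. We set
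\[
\l_\a=\frac{\inner\l\a}{\inner\a\a},\qquad \pi(\l)=\prod_{\a\in\Sigma_0^+}\l_\a,\qquad
k_\a=\frac{m_\a+m_{2\a}}2,\qquad \beta(x)=\min_{\a\in\Pi}\inner\a x .
\]
The open chamber is $\fa^+=\{\beta>0\}$. We write $x^+$ for the point of $Wx$ in its closure, and $x^*=(-x)^+$. The orthogonal projection onto a subspace $Z$ is denoted by $\pr_Z$.

Let $E=\fa^3$. For $\bw=(w_1,w_2,w_3)\in W^3$ and $\l\in\fa$, put $\bw\l=(w_1\l,w_2\l,w_3\l)\in E$ and $\det\bw=\prod_j\det w_j$. The \emph{Horn hyperplanes} are the hyperplanes $(\bw\omega_i)^\perp$ of $E$. Their union is denoted by $\mathcal A$.

\subsection{The $c$-function}
We have $c(\l)=c_{\rm HC}\prod_{\a\in\Sigma_0^+}c_\a(\l_\a)$ with $c_{\rm HC}>0$. By the duplication formula, the factors can be taken to be
\[
c_\a(\zeta)=\frac{\Gamma(\frac\zeta2)}{\Gamma(\frac\zeta2+\frac{m_\a}4+\frac{m_{2\a}}2)}\;
\frac{\Gamma(\frac{\zeta+1}2)}{\Gamma(\frac{\zeta+1}2+\frac{m_\a}4)}\qquad(\a\in\Sigma_0).
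\]
Both quotients are beta integrals. Hence
\begin{equation}\label{eq:q}
c_\a(\zeta)=\int_0^\infty e^{-\zeta t}q_\a(t)\,dt\qquad(\Re\zeta>0),
\end{equation}
where $q_\a$ is continuous and strictly positive on $]0,\infty[$. Put $b_\a(\zeta)=\zeta c_\a(\zeta)$, so that $b_\a(0)>0$, and put $b(\l)=\pi(\l)c(\l)$. Define
\[
\Omega_\varepsilon=\{\l\in\fa_\C:\ |\Re\l_\a|<\varepsilon(1+|\Im\l_\a|)\text{ for all }\a\in\Sigma_0\},\qquad
\varpi(\l)=\prod_{\a\in\Sigma_0^+}(1+|\l_\a|)^{1-k_\a}.
\]
For small $\varepsilon$, the function $b$ is holomorphic on $\Omega_\varepsilon$, and $|b|\asymp\varpi$ there by Stirling's formula.

\subsection{The Harish-Chandra series}
Let $\mu(x)=\prod_{\a\in\Sigma^+}|2\sinh\inner\a x|^{m_\a}$ and $\psi_\l=\mu^{1/2}\varphi_\l$. Let $\Lambda$ be the semigroup generated by $0$ and $\Pi$, and let $\ell(\nu)$ be the height of $\nu\in\Lambda$. For $x\in\fa^+$ and generic $\l$, the Harish-Chandra expansion reads
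\begin{equation}\label{eq:HC}
\psi_\l(x)=\frac1{\pi(\l)}\sum_{w\in W}(\det w)\,b(w\l)F(w\l,x)e^{\inner{w\l}x},\qquad
F(\l,x)=\sum_{\nu\in2\Lambda}\Gamma_\nu(\l)e^{-\inner\nu x}.
\end{equation}
Here $\Gamma_0=1$, and $e^{\inner\l x}F(\l,x)$ is $\mu(x)^{1/2}$ times the Harish-Chandra series. Conjugation by $\mu^{1/2}$ turns the Heckman--Opdam Laplacian, up to an additive constant, into $\Delta-\sum_{\a\in\Sigma^+}g_\a\sinh^{-2}\a$. The constant $g_\a$ depends only on $m_\a$, $m_{2\a}$ and $|\a|$; see \cite[Theorem 2.1.1]{HS}. Thus
\begin{equation}\label{eq:rec}
\inner\nu{\nu-2\l}\,\Gamma_\nu(\l)=4\sum_{\a\in\Sigma^+}g_\a\sum_{j\ge1}j\,\Gamma_{\nu-2j\a}(\l).
\end{equation}
By a theorem of Opdam, stated in \cite[Theorem 1.2]{NPP}, the rational function $\Gamma_\nu$ has at most simple poles. They lie on the hyperplanes $\l_\a=n$, with $\a\in\Sigma_0^+$ and $n$ an integer, $1\le n\le\ell(\nu)$.

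\begin{Lemma}\label{lem:F}
For every $\delta>0$ there are $\varepsilon,C>0$ so that $|\Gamma_\nu(\l)|\le Ce^{\delta\ell(\nu)/2}$ for all $\nu$ and all $\l\in\Omega_\varepsilon$. In particular, $|F(\l,x)-1|\le C'e^{-\beta(x)}$ for $\l\in\Omega_\varepsilon$ and $\beta(x)\ge\delta$.
\end{Lemma}

\begin{proof}
For $\l\in i\fa$ we follow Gangolli's classical argument. Then $|\inner\nu{\nu-2\l}|\ge|\nu|^2$, and $|\nu|^2\ge4\sum_\a|g_\a|\sum_jje^{-j\delta/2}$ for all but finitely many $\nu$. Induction in (\ref{eq:rec}) gives $|\Gamma_\nu|\le Ce^{\delta\ell(\nu)/4}$ on $i\fa$.

Now let $\l=\sigma+i\tau\in\Omega_\varepsilon$ with $\varepsilon\le1/4$, and consider
\[
u\longmapsto\Gamma_\nu(u\sigma+i\tau)\prod_{\a\in\Sigma_0^+,\ \sigma_\a>0}\ \prod_{n=1}^{\ell(\nu)}\frac{n-(u\sigma+i\tau)_\a}{n+(u\sigma+i\tau)_\a}.
\]
This rational function has no pole in $\Re u\ge0$. It is bounded by $Ce^{\delta\ell(\nu)/4}$ on the imaginary axis, hence also at infinity. By the maximum principle the same bound holds at $u=1$.

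If $0\le\Re\zeta<\varepsilon(1+|\Im\zeta|)$, then $\Re\zeta\le4\varepsilon|n-\zeta|$, as one sees by separating the cases $|\Im\zeta|\le1$ and $|\Im\zeta|\ge1$. So $|n+\zeta|\le|n-\zeta|+2\Re\zeta\le(1+8\varepsilon)|n-\zeta|$. It remains to choose $\varepsilon$ with $(1+8\varepsilon)^p\le e^{\delta/4}$.
\end{proof}

\subsection{Parabolic subsystems}
For $\Theta\subset\Pi$, let $\Sigma_\Theta$ and $W_\Theta$ be the corresponding subsystem and Weyl group. Let $\pi_\Theta(\l)$ and $b_\Theta(\l)$ be the products of the $\l_\a$ and of the $b_\a(\l_\a)$ over $\Sigma_0^+\cap\Sigma_\Theta$. Let $F_\Theta$ be the part of the series $F$ in which $\nu$ lies in the span of $\Theta$. If $\inner\a x>0$ for all $\a\in\Theta$, we set
\begin{align*}
\psi^\Theta_\l(x)&=\frac1{\pi_\Theta(\l)}\sum_{w\in W_\Theta}(\det w)\,b_\Theta(w\l)F_\Theta(w\l,x)e^{\inner{w\l}x},\\
\chi^\Theta_\l(x)&=\frac1{\pi_\Theta(\l)}\sum_{w\in W_\Theta}(\det w)\,e^{\inner{w\l}x}.
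\end{align*}
The second formula makes sense for all $x$. By (\ref{eq:rec}), $F_\Theta$ is the series attached to $(\Sigma_\Theta,m)$. So $\psi_\l^\Theta(x)$ is the hypergeometric function of $(\Sigma_\Theta,m)$, multiplied by an exponential on $\Theta^\perp$ and by a positive factor independent of $\l$. The function $\chi^\Theta_\l$ is the special case of multiplicity $2$ on a reduced system. Both are entire in $\l$.

\begin{Lemma}\label{lem:abel}
For $x$ as above, each of $\psi_\l^\Theta(x)$ and $\chi_\l^\Theta(x)$ has the form $\int e^{\inner\l h}\,d\nu(h)$, with $\nu$ a positive measure on $\conv(W_\Theta x)$. Near every point of the relative interior of this polytope, $\nu$ dominates a positive multiple of Lebesgue measure.
\end{Lemma}

\begin{proof}
It suffices to treat $\varphi_\l(x)=|W|^{-1}\sum_wG_\l(wx)$ for $x\in\fa^+$, where $G_\l$ is the nonsymmetric hypergeometric function. By the main theorem of \cite{MS}, $G_\l(y)=\int e^{\inner\l h}d\nu_y(h)$ for a nonzero positive measure $\nu_y$ on $\conv(Wy)$. Only the lower bound needs a proof.

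Put $g_w(t)=G_\l(twx)$. The Cherednik equations give
\[
g_w'(t)=\inner{\l+\rho}{wx}\,g_w(t)+\sum_{\a\in\Sigma^+}\frac{m_\a\inner\a{wx}}{1-e^{-2t\inner\a{wx}}}\,\big(g_{r_\a w}(t)-g_w(t)\big),
\]
where $\rho=\frac12\sum_{\a\in\Sigma^+}m_\a\a$ and $r_\a$ is the reflection in $\a$. All the fractions are positive. Solve this system on $[t_0,1]$ by iterating the off-diagonal part. Then $G_\l(x)$ becomes a sum over the piecewise constant paths $w(t)$ which end at the identity and jump by reflections. Each path contributes
\[
\exp\Big\langle\l,\int_{t_0}^1w(t)x\,dt\Big\rangle\,g_{w(t_0)}(t_0),
\]
integrated over its jump times against a positive continuous weight independent of $\l$.

Keep a single sequence of jumps which visits all of $W$. The map from the jump times to $\int_{t_0}^1w(t)x\,dt$ is affine, and its image is the interior of $(1-t_0)\conv(Wx)$. So $\nu_x$ dominates the convolution of two measures. The first is locally bounded below by Lebesgue measure on that interior, up to positive constants. The second is nonzero and lives in the ball of radius $t_0|x|$. The claim follows by taking $t_0$ small.
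\end{proof}

\subsection{The Horn cone and the volume function}
Let $\fk$ be a compact simple Lie algebra with Cartan subalgebra $\fa$ and root system $\Sigma_0$, and let $K$ be its adjoint group. The Horn cone is
\[
\cH=\{\xi\in(\overline{\fa^+})^3:\ 0\in\Ad(K)\xi_1+\Ad(K)\xi_2+\Ad(K)\xi_3\}.
\]
It is cut out in $(\overline{\fa^+})^3$ by some of the inequalities $\inner{\bw\omega_i}\xi\ge0$; see \cite{BS,KLM}. Define a tempered distribution on $E$ by
\[
J(f)=i^p\int_\fa\frac1{\pi(\l)}\sum_{\bw\in W^3}(\det\bw)\,f(\bw\l)\,d\l .
\]
The integrand is smooth, and $J$ is supported on $\mathcal S=\bigcup_\bw\bw\fa$. The \emph{volume function} is its Fourier transform $\cV(\xi)=J(e^{i\inner\cdot\xi})$. It is skew-symmetric under $W^3$, and
\begin{equation}\label{eq:PDE}
q(\partial_{\xi_1})\cV=q(\partial_{\xi_2})\cV=q(\partial_{\xi_3})\cV\qquad\text{for all $W$-invariant polynomials $q$.}
\end{equation}

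We need the following facts from \cite{DRW,CMZ}. The distribution $\cV$ is a piecewise polynomial function, homogeneous of degree $p-l$. In $(\fa^+)^3$ it vanishes outside $\cH$. In the interior of $\cH$ it is positive and proportional to the $(p-l)$-dimensional volume of the Berenstein--Zelevinsky polytope \cite{BZ}. This polytope is defined by inequalities which are jointly linear in $\xi$ and in the point. So, by the Brunn--Minkowski inequality,
\begin{equation}\label{eq:concave}
\cV^{1/p}\ \text{is concave in the interior of }\cH .
\end{equation}
We set $\cV=0$ on $\partial\cH$. Replacing $\Sigma_0$ by the dual root system $\Sigma_0^\vee$ multiplies $\cV$ by a positive constant. Therefore \emph{$\Sigma_0$ and $\Sigma_0^\vee$ have the same Horn cone}. This is also part of the results of \cite{KLM}.

Fix an integer $N>p$ and put
\[
\osc(\xi)=\sup_{h\in E}\,(1+|h|)^{-N}\,|\cV(\xi+h)-\cV(\xi)|.
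\]

\begin{Lemma}\label{lem:osc}
Let $\xi\in\cH$ and $d=\dist(\xi,\partial\cH)\ge\delta>0$. Then $|\cV(\xi+h)|\le(1+|h|/d)^p\,\cV(\xi)$ for all $h\in E$. Moreover, $\osc(\xi)\le C_\delta\,\cV(\xi)/d$.
\end{Lemma}

\begin{proof}
Moving $\xi+h$ into $(\overline{\fa^+})^3$ by $W^3$ preserves $|\cV|$ and does not increase the distance to $\xi$. So we can suppose that $\xi+h\in\cH$ and $h\neq0$. The first claim is then (\ref{eq:concave}) on the segment from $\xi-dh/|h|$ to $\xi+h$. In the same way, $\cV(\xi+h)\ge(1-|h|/d)^p\,\cV(\xi)$ for $|h|\le d$. These two bounds give the second claim.
\end{proof}

\subsection{The product kernel}
Fix a radial function $\phi\in C_c^\infty(E)$ equal to $1$ near $0$. Put $\phi_r(s)=\phi(s/r)$, where $r$ runs through the powers of $2$. For $\xi\in(\fa^+)^3$ define
\begin{equation}\label{eq:K}
\cK(\xi)=\lim_{r\to\infty}\int_\fa\phi_r(\l,\l,\l)\,\psi_{i\l}(\xi_1)\psi_{i\l}(\xi_2)\psi_{i\l}(\xi_3)\,|c(i\l)|^{-2}\,d\l .
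\end{equation}
The limit exists as a real distribution in each variable. By the inversion formula of \cite{Opdam}, for $x,y\in\fa^+$ the restriction of $\delta_x*\delta_y$ to $\fa^+$ is
\begin{equation}\label{eq:density}
\Big(\frac{\mu(z)}{\mu(x)\mu(y)}\Big)^{1/2}\,\cK(x,y,z^*)\,dz,
\end{equation}
provided $d\l$ is suitably normalized. We use the same $d\l$ in the definition of $J$. The objects $\cK$, $\cV$, $\cH$ and $\mathcal A$ are invariant under permutations of the three variables.

\begin{Ex}[The complex case]
If $\Sigma$ is reduced and $m=2$, then $F=1$ and $b$ is constant. Hence $\cK=b(0)\cV$. This is a form of the known relation between products in a complex group and sums in a compact Lie algebra; see \cite{Kl,GS1}. For the kernel on other symmetric spaces, see \cite{GS2}.
\end{Ex}

\begin{Ex}[The rank-one case]\label{ex:rankone}
Let $\Sigma=\{\pm1\}\subset\R$ and $m=2k$. Then $\cH$ is defined by the triangle inequalities, and $\cV$ is constant in its interior. There, with $2s=x+y+z$,
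\[
\cK(x,y,z)=\mathrm{const}\cdot\Big(\frac{\sinh s\,\sinh(s-x)\sinh(s-y)\sinh(s-z)}{\sinh x\,\sinh y\,\sinh z}\Big)^{k-1}.
\]
So, for $k\neq1$, the functions $\cK$ and $\cV$ are not comparable up to $\partial\cH$.
\end{Ex}

\section{Estimates of the product kernel}

For $f\in C_c^\infty(E)$, let $f(D)$ be the Fourier multiplier with symbol $f$. Thus $f(D)\cV(\xi)=J(fe^{i\inner\cdot\xi})$. The function $b(\l)b(-\l)$ is $W$-invariant. Inserting (\ref{eq:HC}) in (\ref{eq:K}), we therefore get
\begin{equation}\label{eq:symbol}
\cK(\xi)=\lim_{r\to\infty}\big[(\phi_ra_\xi)(D)\cV\big](\xi),\qquad
a_\xi(s)=\frac{b(is_2)\,b(is_3)}{b(-is_1)}\prod_{j=1}^3F(is_j,\xi_j).
\end{equation}
By a \emph{symbol} we mean a holomorphic function $a$ on $\{s\in E_\C: is\in\Omega_\varepsilon^3\}$ for which
\[
\|a\|=\sup_s\ |a(s)|\,\frac{\varpi(s_1)}{\varpi(s_2)\varpi(s_3)}<\infty .
\]
If the $\beta(\xi_j)$ are bounded away from $0$ and $\varepsilon$ is small, the $a_\xi$ form a bounded family of symbols, by Lemma \ref{lem:F}.

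Our estimates hold away from the Horn hyperplanes. They hold everywhere if
\begin{equation}\label{eq:I}
\int_\fa\ \prod_{\a\in\Sigma_0^+}(1+|\l_\a|)^{-k_\a}\,d\l<\infty .
\end{equation}
Accordingly, we set $E_\delta=E$ if (\ref{eq:I}) holds, and $E_\delta=\{\xi\in E:\dist(\xi,\mathcal A)\ge\delta\}$ otherwise.

\begin{Rem}\label{rem:I}
Let $\mathsf h$ be the Coxeter number of $W$. Then $\sum_{\a\in\Sigma_0^+}\inner\a\l^2/|\a|^2=\frac{\mathsf h}2|\l|^2$. The geometric Brascamp--Lieb inequality \cite{Ba} therefore gives (\ref{eq:I}) whenever $m_\a+m_{2\a}>4/\mathsf h$ for all $\a\in\Sigma_0$.
\end{Rem}

We first describe $J$ locally. Let $\l^0\in\fa$ and $\bw\in W^3$. Let $W_0$ be the stabilizer of $\l^0$, and let $\mathfrak z$ be the subspace fixed by $W_0$. Put
\begin{gather*}
U_0=\{\l\in\fa:\ \l_\a\l^0_\a>0\text{ whenever }\l^0_\a\ne0\},\qquad U=w_1U_0\times w_2U_0\times w_3U_0,\\
P(s)=\prod_{\a\in\Sigma_0^+,\ \l^0_\a\neq0}(w_1^{-1}s_1)_\a .
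\end{gather*}
The polynomial $P$ has no zero on the open cone $U$.

\begin{Lemma}\label{lem:local}
Let $e\in\bw\mathfrak z$. If $f$ and $f(\cdot+e)$ belong to $C_c^\infty(U)$, then $J(Pf)=J\big(Pf(\cdot+e)\big)$. In particular, $J(P\,\partial_ef)=0$ for all $f\in C_c^\infty(U)$.
\end{Lemma}

\begin{proof}
A regular point lies in $U_0$ exactly when the closure of its chamber contains $\l^0$. So $U_0$ is stable under $W_0$ and disjoint from its other $W$-translates. The integrand of $J(Pf)$ is $W$-invariant and supported in $WU_0$. On $U_0$, only the elements of $\bw W_0^3$ contribute to it.

Write $\pi=\pi_0\pi^0$, where $\pi_0$ is the product of the factors vanishing at $\l^0$. Then $\pi^0$ is $W_0$-invariant, so $P(\bw\mathbf u\l)=\pi^0(\l)$ for $\mathbf u\in W_0^3$. Hence
\[
J(Pf)=i^p(\det\bw)\frac{|W|}{|W_0|}\int_\fa\frac1{\pi_0(\l)}\sum_{\mathbf u\in W_0^3}(\det\mathbf u)\,f(\bw\mathbf u\l)\,d\l .
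\]
If $e=\bw\eta$ with $\eta\in\mathfrak z$, the substitution $\l\mapsto\l+\eta$ proves the lemma.
\end{proof}

\begin{Prop}\label{prop:tail}
Let $\delta>0$. For every symbol $a$ and every $\xi\in E_\delta$, the limit $a(D)\cV(\xi)=\lim_r(\phi_ra)(D)\cV(\xi)$ exists. There are $C>0$ and $\kappa_r\to0$, independent of $a$ and $\xi$, so that
\begin{align}
|a(D)\cV(\xi)-(\phi_ra)(D)\cV(\xi)|&\le\kappa_r\,\|a\|\osc(\xi),\label{eq:tail}\\
|a(D)\cV(\xi)-a(0)\cV(\xi)|&\le C\,\|a\|\osc(\xi).\label{eq:lead}
\end{align}
\end{Prop}

\begin{proof}
Let $M=N+3l+1$. Writing $f(D)$ as a convolution, we have for all $f\in C_c^\infty(E)$
\begin{equation}\label{eq:crude}
|f(D)\cV(\xi)-f(0)\cV(\xi)|\le C\operatorname{vol}(\operatorname{supp}f)\,\|f\|_{C^M}\osc(\xi).
\end{equation}
We can assume $\|a\|=1$. By Cauchy's estimates, the derivatives of $a$ on $E$ satisfy the same bound as $a$, up to constants. In view of (\ref{eq:crude}) for $f=\phi a$, it suffices to bound $\big((\phi_{2r}-\phi_r)a\big)(D)\cV(\xi)$ by $\osc(\xi)$ times a summable sequence.

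Suppose first that $\dist(\xi,\mathcal A)\ge\delta$. The cones $U$ attached to the pairs $(\l^0,\bw)$ with $\l^0\in\{\omega_1,\dots,\omega_l\}$ cover $\mathcal S\setminus\{0\}$. By a homogeneous partition of unity, we need only consider $f=\vartheta\,(\phi_{2r}-\phi_r)a$, where $\vartheta$ is homogeneous of degree $0$ and supported in a closed subcone of one such $U$. Let $e=\bw\l^0$. By Lemma \ref{lem:local}, for every $n$,
\[
\inner e\xi^n\,f(D)\cV(\xi)=i^nf_n(D)\cV(\xi),\qquad\text{where } f_n=P\,\partial_e^n(f/P).
\]
Let $s\in\operatorname{supp}f$. For each root $\a$ and each $j$, either $\inner\a{e_j}=0$ or $|\inner\a{s_j}|\ge c\,r$. So $s+\tau e+\zeta$ stays in the domain of $a$ for all complex $\tau$ and $\zeta$ with $|\tau|\le c'r$ and $|\zeta|\le c'$. Since $a$ has polynomial growth, Cauchy's estimates give $\|f_n\|_{C^M}\le C_nr^{M'-n}$, with $M'$ independent of $n$. As $|\inner e\xi|\ge\delta|e|$, the claim follows from (\ref{eq:crude}) with $n$ large.

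Suppose now that (\ref{eq:I}) holds. Fix a large constant $r_1$. Let $\l^*\in\overline{\fa^+}$ be such that $I=\{i:\inner{\a_i}{\l^*}>r_1\}$ is nonempty. We claim that every $f$ supported in the unit ball about $\bw\l^*$ satisfies
\begin{equation}\label{eq:ball}
|f(D)\cV(\xi)|\le C\,\|f\|_{C^M}\osc(\xi)\prod_{\a\in\Sigma_0^+}(1+|\l^*_\a|)^{-1}.
\end{equation}
Take $\l^0=\sum_{i\in I}\omega_i$ and $e=\bw\eta$, where $\eta=\sum_{i\in I}(\inner{\a_i}{\l^*}-r_1)\,\omega_i$. The unit balls about $\bw\l^*$ and $\bw(\l^*-\eta)$ both lie in $U$. On the first, $|P|\asymp\prod_\a(1+|\l^*_\a|)$. The second lies in a fixed bounded set and does not contain $0$. By Lemma \ref{lem:local},
\[
f(D)\cV(\xi)=e^{i\inner e\xi}f^\flat(D)\cV(\xi),\qquad\text{where } f^\flat(s)=\frac{P(s)\,f(s+e)}{P(s+e)}.
\]
Now (\ref{eq:crude}) for $f^\flat$ gives (\ref{eq:ball}).

Cut $(\phi_{2r}-\phi_r)a$ by a periodic partition of unity into pieces whose supports have diameter at most $1$. Only the pieces meeting $\mathcal S$ contribute. A piece whose support contains $\bw\l^*$ has $C^M$-norm at most $C\varpi(\l^*)$. For large $r$, (\ref{eq:ball}) bounds the total by $C\osc(\xi)$ times the part of the integral (\ref{eq:I}) over a shell $|\l|\asymp r$. These parts are summable.
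\end{proof}

In particular, the limit (\ref{eq:K}) is locally uniform on $E_\delta\cap(\fa^+)^3$, and $\cK$ is a continuous function there.

\begin{Thm}\label{thm:bulk}
Let $\delta>0$, and let $\xi\in E_\delta$ satisfy $\beta(\xi_j)\ge\delta$ for $j=1,2,3$.
\begin{enumerate}
\item[(a)] If $\xi\in\cH$ and $d=\dist(\xi,\partial\cH)\ge1$, then $\big|\cK(\xi)/\cV(\xi)-b(0)\big|\le C_\delta/d$.
\item[(b)] If $\xi\notin\cH$, then $|\cK(\xi)|\le C_{\delta,n}(1+|\xi|)^{p-l}(1+\dist(\xi,\cH))^{-n}$ for every $n$.
\end{enumerate}
\end{Thm}

\begin{proof}
Apply (\ref{eq:lead}) to $a_\xi$. In case (a) we have $\beta(\xi_j)\ge cd$, so $a_\xi(0)=b(0)+O(e^{-cd})$ by Lemma \ref{lem:F}. Lemma \ref{lem:osc} completes the proof. In case (b), $\cV(\xi+h)=0$ for $|h|<\dist(\xi,\cH)$, and $|\cV(\xi+h)|\le C(1+|\xi|+|h|)^{p-l}$ for all $h$. It suffices to take $N$ large.
\end{proof}

\section{The volume function along the faces of the Horn cone}\label{sec:faces}

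In this section $(\xi^n)$ is a sequence in $\cH$ such that
\begin{equation}\label{eq:seq}
\dist(\xi^n,\partial\cH)\ge\delta>0\qquad\text{and}\qquad\beta(\xi_1^n)\to\infty .
\end{equation}
We pass to subsequences freely.

Write $\cH=\{\xi:\inner e\xi\ge0\text{ for }e\in\mathcal E\}$, where $\mathcal E$ consists of the simple roots of the three factors and of some vectors $\bw\omega_i$. We can assume that each $\inner e{\xi^n}$ either converges or tends to $\infty$. Let $\mathcal E_1$ be the set of those $e$ for which it converges, and let $\mathcal N$ be the span of $\mathcal E_1$. Put
\[
\mathcal C=\{h\in E:\inner eh\ge0\text{ for }e\in\mathcal E_1\},\qquad\theta^n=\pr_{\mathcal N}\xi^n,\qquad\zeta^n=\xi^n-\theta^n .
\]
Then $\theta^n$ converges to an interior point $\theta$ of $\mathcal C$. On any given bounded set, $\cH-\zeta^n$ coincides with $\mathcal C$ for large $n$.

Let $\Theta_j$ be the set of simple roots which stay bounded on $\xi_j^n$. Thus $\Theta_1=\emptyset$. Write $\Sigma_j=\Sigma_{\Theta_j}$, $W_j=W_{\Theta_j}$ and $W'=W_2\times W_3$. For large $n$, the stabilizer of $\zeta_j^n$ in $W$ is $W_j$.

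\begin{Lemma}\label{lem:limit}
Along a subsequence, the functions $\cV_n(h)=\cV(\zeta^n+h)/\cV(\xi^n)$ converge almost everywhere to a function $T$, under a common polynomial bound. The function $T$ is supported in $W'\mathcal C$, skew-symmetric under $W'$, and invariant under translations by $\mathcal N^\perp$. It satisfies \textup{(\ref{eq:PDE})}. It is continuous and positive in the interior of $\mathcal C$.
\end{Lemma}

\begin{proof}
The bound is in Lemma \ref{lem:osc}. By (\ref{eq:concave}), a subsequence of $\cV_n^{1/p}$ converges locally uniformly in the interior of $\mathcal C$. The limit is concave, nonnegative, and equal to $1$ at $\theta$. It is therefore positive, and constant on every line contained in its domain. The other properties are inherited from $\cV$.
\end{proof}

Let $\mathcal Z\subset\fa$ be the convex cone generated by the first components $e_1$ of the vectors $e\in\mathcal E_1$. Let $Z$ be its span, and $\mathcal Z^\circ$ its interior in $Z$. We allow $Z=\{0\}$. Fix $\l^0\in\mathcal Z^\circ$ so that every root orthogonal to $\l^0$ is orthogonal to $Z$. Its stabilizer $W_0$ then fixes $Z$ pointwise. Put
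\[
\Sigma^>=\{\a\in\Sigma_0:\inner\a{\l^0}>0\}.
\]
Given $\bw=(1,w_2,w_3)$, we define for $\a\in\Sigma_0$
\[
n_\a=\#\{j:\ w_j\a\in\Sigma^+\setminus\Sigma_j\},\qquad
d_\a=n_\a+n_{-\a}-2=1-\#\{j:\ w_j\a\in\Sigma_j\}.
\]

Let $\mathcal R$ be one of $\Sigma_0$ and $\Sigma_0^\vee$. We say that two roots of $\Sigma^>$ are in the same \emph{$\mathcal R$-class} if the corresponding elements of $\mathcal R$ have the same projection on $Z$.

\begin{Lemma}\label{lem:geom}
For each choice of $\mathcal R$ there are $w_2,w_3\in W$ with the following properties.
\begin{enumerate}
\item[(a)] For all $\l\in\mathcal Z$ and $h\in\mathcal C$,
\[
\inner\l{h_1}+\sum_{j=2,3}\ \max_{u\in W_j}\inner{uw_j\l}{h_j}\ge0 .
\]
\item[(b)] Every $\mathcal R$-class $S$ satisfies $\sum_{\a\in S}(n_{-\a}-1)=0$ and $\sum_{\a\in S}d_\a\ge0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We realize $\cH$ in the compact Lie algebra $\fk$ with root system $\mathcal R$. For $A\in\fk$, let $A^+$ be its conjugate in $\overline{\fa^+}$. The function $A\mapsto\inner\l{A^+}$ is smooth near any point of $\fa^+$, and its gradient at that point is $\l$.

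Fix $\zeta=\zeta^n\in\cH$ with $n$ large. Let $\mathcal O_j=\Ad(K)\zeta_j$, put $A_1=\zeta_1$, and consider
\[
X=\{(A_2,A_3)\in\mathcal O_2\times\mathcal O_3:\ A_1+A_2+A_3=0\}.
\]
This set is nonempty. It is connected, because it is a fiber of the moment map of a compact connected Hamiltonian manifold \cite{LMTW}. For $\l\in\mathcal Z$, define on $\mathcal O_2\times\mathcal O_3$
\[
f_\l(A_2,A_3)=\inner\l{(-A_2-A_3)^+}.
\]
Each $e\in\mathcal E_1$ is nonnegative on $\cH$ and vanishes at $\zeta$. Hence $f_\l$ attains its minimum at every point of $X$. The vanishing of its differential gives $[\l,A_2]=[\l,A_3]=0$.

So on $X$ the $A_j$ lie in the centralizer $\mathfrak l$ of $Z$. Let $L\subset K$ be the corresponding connected group. The set $\mathcal O_j\cap\mathfrak l$ is a finite union of $L$-orbits. Since $X$ is connected, there are $w_2,w_3\in W$ so that
\begin{equation}\label{eq:type}
A_j\in\Ad(L)\,w_j^{-1}\zeta_j\qquad\text{at all points of }X.
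\end{equation}

To prove (a), note that $\zeta+th\in\cH$ for small $t>0$. So there are $g_2,g_3\in K$, depending on $t$, with
\[
-\Ad(g_2)\zeta_2-\Ad(g_3)\zeta_3=\zeta_1+t\big(h_1+\Ad(g_2)h_2+\Ad(g_3)h_3\big).
\]
We use $f_\l\ge\inner\l{\zeta_1}$ and let $t\to0$ along a sequence for which $g_2$ and $g_3$ converge. This gives
\[
\inner\l{h_1+\Ad(g_2)h_2+\Ad(g_3)h_3}\ge0,\qquad\text{where now }(\Ad(g_2)\zeta_2,\Ad(g_3)\zeta_3)\in X .
\]
By (\ref{eq:type}), $\inner\l{\Ad(g_j)h_j}=\inner{w_j\l}{\Ad(g'_j)h_j}$ for some $g'_j$ in the stabilizer of $\zeta_j$. By Kostant's convexity theorem \cite{Ko}, this is at most $\max_{u\in W_j}\inner{uw_j\l}{h_j}$. Part (a) follows.

To prove (b), fix a point of $X$. Let $\fk_S$ be the sum of the real root planes attached to $S$. It is stable under $L$ and has dimension $2|S|$. On $\fk_S^3$ consider the quadratic form
\[
Q(Y_1,Y_2,Y_3)=\sum_{j=1}^3\big\langle[Y_j,\l^0],[Y_j,A_j]\big\rangle .
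\]
After conjugation by an element of $L$, the $j$-th summand is a positive multiple of $\inner{w_j\a}{\zeta_j}\,|Y_j|^2$ on the plane of $\a$. So the positive index of $Q$ is $2\sum_Sn_\a$, and its negative index is $2\sum_Sn_{-\a}$.

The equation $\sum_j[Y_j,A_j]=0$ defines a subspace of codimension $2|S|$, because $A_1$ is regular. On this subspace,
\[
-\sum_{j=2,3}\Ad(e^{tY_j})A_j=\Ad(e^{tY_1})A_1-\frac{t^2}2\sum_{j=1}^3[Y_j,[Y_j,A_j]]+O(t^3).
\]
Along this curve, $f_{\l^0}$ equals its minimum plus $\frac12t^2Q(Y_1,Y_2,Y_3)+O(t^3)$. Hence $Q\ge0$ on the subspace, and the negative index is at most $2|S|$.

On the other hand, $Q$ vanishes on the diagonal $Y_1=Y_2=Y_3$, since $\sum_jA_j=0$. The diagonal meets the radical of $Q$ trivially, again because $A_1$ is regular. So both indices are at least $2|S|$. We conclude that $\sum_Sn_{-\a}=|S|$ and $\sum_Sn_\a\ge|S|$. This is (b).
\end{proof}

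By Lemma \ref{lem:limit}, $T(h)$ depends on $h_1$ only through $\pr_Zh_1$. Write $h'=(h_2,h_3)$. We can now compute $T$.

\begin{Prop}\label{prop:T}
Let $w_2,w_3$ be as in Lemma \textup{\ref{lem:geom}}. There is $c_1>0$ so that, for $\l\in\mathcal Z^\circ+iZ$,
\begin{equation}\label{eq:T}
\int_ZT(u,h')\,e^{-\inner\l u}\,du=c_1\prod_{\a\in\Sigma^>}\l_\a^{-d_\a}\ \chi^{\Theta_2}_{w_2\l}(h_2)\,\chi^{\Theta_3}_{w_3\l}(h_3).
\end{equation}
\end{Prop}

\begin{proof}
Denote the left-hand side by $\widetilde T_\l(h')$. Put $\l'=(w_2\l,w_3\l)$, and suppose first that $\l$ is real. On the support of $T(\cdot,h')$ we have $\inner{e_1}u\ge-C|h'|$ for $e\in\mathcal E_1$, hence $|u|\le C_\l(|\inner\l u|+|h'|)$. By Lemma \ref{lem:geom}(a) we also have $\inner\l u\ge-\max_{v\in W'}\inner{v\l'}{h'}$ there. So the integral converges, and
\begin{equation}\label{eq:growth}
|\widetilde T_\l(h')|\le C_\l(1+|h'|)^{p+l}\exp\max_{v\in W'}\inner{v\l'}{h'} .
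\end{equation}
The function $\widetilde T_\l$ is skew-symmetric under $W'$. On the open dominant chamber of $W'$ it is continuous and nonnegative, and it is positive at $\theta'=(\theta_2,\theta_3)$.

We first find the dependence on $h'$. By (\ref{eq:PDE}), $q(\partial_{h_j})\widetilde T_\l=q(\l)\widetilde T_\l$ for $j=2,3$ and all invariant $q$. By Steinberg's description of the solutions of this system \cite{St},
\[
\widetilde T_\l(h')=\sum_{\sigma\in W\l\times W\l}p_\sigma(h')\,e^{\inner\sigma{h'}},
\]
where $p_\sigma$ is a polynomial which is harmonic for the stabilizer of $\sigma$ in $W\times W$. In particular $\Delta p_\sigma=\partial_\sigma p_\sigma=0$. All the $\sigma$ have the same length. Therefore
\[
p_\sigma(h')=\lim_{t\to\infty}e^{-\inner\sigma{h'+t\sigma}}\,\widetilde T_\l(h'+t\sigma).
\]
By (\ref{eq:growth}), this is $0$ unless $\sigma\in W'\l'$.

Let $\sigma$ be the dominant element of $W'\l'$. Let $\pi_\sigma$ be the product of the positive roots of its stabilizer in $W'$. Then $p_\sigma$ is skew-symmetric under this stabilizer, hence divisible by $\pi_\sigma$. The limit formula gives $p_\sigma\pi_\sigma\ge0$. So the top-degree part of $p_\sigma$ is not orthogonal to $\pi_\sigma$ on the unit sphere. Both are harmonic, so they have the same degree. Thus $p_\sigma$ is a multiple of $\pi_\sigma$.

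The product $\chi^{\Theta_2}_{\sigma_2}(h_2)\chi^{\Theta_3}_{\sigma_3}(h_3)$ has the same form. Indeed, clear its denominator and apply $\pi_\sigma(\partial)$ in the spectral variable at $\sigma$. This shows that it is a nonzero multiple of $\sum_{v\in W'}(\det v)\pi_\sigma(v^{-1}h')e^{\inner{v\sigma}{h'}}$. We conclude that
\[
\widetilde T_\l(h')=\gamma(\l)\,\chi^{\Theta_2}_{w_2\l}(h_2)\,\chi^{\Theta_3}_{w_3\l}(h_3).
\]
By analytic continuation this holds on $\mathcal Z^\circ+iZ$, with $\gamma$ holomorphic. By Lemma \ref{lem:abel}, $\gamma>0$ on $\mathcal Z^\circ$. The function $T$ is tempered, and the product of the two $\chi$'s never vanishes identically in $h'$. So $\gamma$ has a distribution boundary value $\gamma(i\l+0)$, for $\l\in Z$.

It remains to find $\gamma$. Let $J_T$ be the limit of the distributions $e^{i\inner\cdot{\zeta^n}}J/\cV(\xi^n)$, so that $T(h)=J_T(e^{i\inner\cdot h})$. By Fourier inversion on $Z$,
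\begin{equation}\label{eq:JT}
J_T(f)=\mathrm{const}\cdot\big\langle\gamma(i\l+0),\,Sf(\l)\big\rangle,\qquad
Sf(\l)=\frac{\sum_{v\in W'}(\det v)\,f(\l,v\sigma)}{\pi_{\Theta_2}(i\sigma_2)\,\pi_{\Theta_3}(i\sigma_3)}\bigg|_{\sigma=\l'} ,
\end{equation}
with a positive constant. The quotient is a smooth function of $\sigma$.

Let $U_0$, $U$ and $P$ be attached to $\l^0$ and $\bw=(1,w_2,w_3)$ as in Lemma \ref{lem:local}. Lemma \ref{lem:geom}(a) with $h=\pm\zeta^n$ shows that $\zeta^n$ is orthogonal to $\bw Z$. So Lemma \ref{lem:local} passes to the limit:
\begin{equation}\label{eq:inv}
J_T(P\,\partial_ef)=0\qquad\text{for all $e\in\bw Z$ and $f\in C_c^\infty(U)$.}
\end{equation}
Write $\pi_{\Theta_2}(\sigma_2)\pi_{\Theta_3}(\sigma_3)=\pi'(\sigma)\pi''(\sigma)$, where $\pi'$ collects the factors which vanish at $\l'$ for all $\l\in Z$. If $f\in C_c^\infty(U)$, only the elements $v$ which fix all these $\l'$ contribute to $Sf$. Therefore
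\[
Sf(\l)=\mathrm{const}\cdot\frac{(\pi'(\partial)f)(\bw\l)}{\pi''(\l')} .
\]
Every test function on $U_0\cap Z$ occurs as such a numerator. The polynomial $P$ depends only on the first variable, whereas $\pi'(\partial)$ acts on the other two. So (\ref{eq:inv}) says that $\gamma(i\l+0)P(\bw\l)/\pi''(\l')$ is constant on $U_0\cap Z$. A holomorphic function on a tube is determined by its boundary value on an open set. Hence $\gamma(\l)$ is a multiple of $\pi''(\l')/P(\bw\l)=\pm\prod_{\Sigma^>}\l_\a^{-d_\a}$. Evaluation at $\l^0$ gives $c_1>0$.
\end{proof}

\begin{Cor}\label{cor:balance}
The same $w_2,w_3$ satisfy Lemma \textup{\ref{lem:geom}} for both choices of $\mathcal R$. Moreover, if $S$ is the set of roots of $\Sigma^>$ with a given length and a given projection on $Z$, then
\[
\sum_{\a\in S}(n_{-\a}-1)=0 .
\]
\end{Cor}

\begin{proof}
The function $T$ does not depend on $\mathcal R$. By (\ref{eq:T}) it determines the orbits $W_jw_j\l^0$, hence the double cosets $W_jw_jW_0$. The statements in Lemma \ref{lem:geom} depend only on these double cosets, because $W_0$ preserves every class. This proves the first assertion, and also the second one if there is only one root length.

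Otherwise, let $t\in\{2,3\}$ be the ratio of the squared root lengths. For $\eta\in Z$, let $A(\eta)$ and $B(\eta)$ be the sums of $n_{-\a}-1$ over the short and the long roots of $\Sigma^>$ with projection $\eta$. Lemma \ref{lem:geom}(b) for $\Sigma_0$ gives $A(\eta)+B(\eta)=0$. Up to a common factor, $\Sigma_0^\vee$ is obtained by multiplying the short roots by $t$. So the same lemma for $\Sigma_0^\vee$ gives $A(\eta)+B(t\eta)=0$. Thus $B(\eta)=B(t\eta)$ for all $\eta$. Since $B$ is supported on a finite subset of $Z\setminus\{0\}$, we get $B=0$, and then $A=0$.
\end{proof}

\section{Positivity of the product kernel}

We keep the notation of Section \ref{sec:faces}. The next theorem says that the limit of $\cK$ is obtained from the limit (\ref{eq:T}) of $\cV$ by replacing $1/\l_\a$ with $c_\a(\l_\a)$, and $\chi$ with $\psi$.

\begin{Thm}\label{thm:profile}
Let $(\xi^n)$ be a sequence in $\cH\cap E_\delta$ satisfying \textup{(\ref{eq:seq})}. Suppose either that $\beta(\xi_2^n)\to\infty$, or that $\Sigma$ is reduced and $m$ is constant. Pass to a subsequence as in Section \textup{\ref{sec:faces}}. Then there is a positive measure $\mathcal Q$ on $Z$ so that, for $\l\in Z_\C$ with $\Re\l$ near $\l^0$,
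\begin{equation}\label{eq:Q}
\int_Ze^{-\inner\l u}\,d\mathcal Q(u)=\prod_{\a\in\Sigma^>}c_\a(\l_\a)^{d_\a}\ \psi^{\Theta_2}_{w_2\l}(\theta_2)\,\psi^{\Theta_3}_{w_3\l}(\theta_3).
\end{equation}
Near $\theta_1$, the measure $\mathcal Q$ has a continuous and strictly positive density $g$. For some $c_2>0$,
\[
\lim_{n\to\infty}\frac{\cK(\xi^n)}{\cV(\xi^n)}=c_2\,g(\theta_1).
\]
\end{Thm}

\begin{proof}
We first construct $\mathcal Q$. There is a finite family $\mathcal B$ of roots of $\Sigma^>$, possibly with repetitions, so that on $Z_\C$
\begin{equation}\label{eq:B}
\prod_{\a\in\Sigma^>}\l_\a^{-d_\a}=\prod_{\a\in\mathcal B}\l_\a^{-1}\qquad\text{and}\qquad
\prod_{\a\in\Sigma^>}c_\a(\l_\a)^{d_\a}=\prod_{\a\in\mathcal B}c_\a(\l_\a).
\end{equation}
Indeed, if $\beta(\xi^n_2)\to\infty$, then $\Theta_2=\emptyset$, and each $d_\a$ is $0$ or $1$. If $\Sigma$ is reduced and $m$ is constant, then all the $c_\a$ are the same function. Moreover, the restriction of $\l_\a$ to $Z$ depends only on the $\Sigma_0^\vee$-class of $\a$. The sum of the $d_\a$ over such a class is nonnegative, by Lemma \ref{lem:geom}(b).

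Consider the polyhedron $\mathcal P=[0,\infty[^{\,\mathcal B}\times\conv(W_2\theta_2)\times\conv(W_3\theta_3)$ and the linear map
\[
\mathcal L(t,h_2,h_3)=\pr_Z\Big(\sum_{\a\in\mathcal B}t_\a\frac{\a}{|\a|^2}-w_2^{-1}h_2-w_3^{-1}h_3\Big).
\]
It is proper on $\mathcal P$, since $\inner\a{\l^0}>0$ for $\a\in\mathcal B$. Let $\nu_j$ be the measure representing $\psi_\l^{\Theta_j}(\theta_j)$ in Lemma \ref{lem:abel}. Define $\mathcal Q$ as the image under $\mathcal L$ of
\begin{equation}\label{eq:measure}
\Big(\prod_{\a\in\mathcal B}q_\a(t_\a)\,dt_\a\Big)\otimes\nu_2\otimes\nu_3 .
\end{equation}
By (\ref{eq:q}) and (\ref{eq:B}), it satisfies (\ref{eq:Q}).

In the same way, (\ref{eq:T}) shows that $T(u,\theta')\,du$ is the image under $\mathcal L$ of a measure on $\mathcal P$. But $T(u,\theta')>0$ for $u$ near $\theta_1$. So $\theta_1$ is an interior point of $\mathcal L(\mathcal P)$ in $Z$, and it is the image of a point of the relative interior of $\mathcal P$. Near that point, (\ref{eq:measure}) dominates a positive multiple of Lebesgue measure on $\mathcal P$, by Lemma \ref{lem:abel}. Therefore, for some $c_3>0$,
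\begin{equation}\label{eq:lower}
\mathcal Q\ge c_3\,du\qquad\text{near $\theta_1$.}
\end{equation}

Next we pass to the limit in (\ref{eq:symbol}). By Lemma \ref{lem:F}, the symbols $a_n=a_{\xi^n}$ converge in norm to
\[
a_\infty(s)=\frac{b(is_2)\,b(is_3)}{b(-is_1)}\,F_{\Theta_2}(is_2,\theta_2)\,F_{\Theta_3}(is_3,\theta_3).
\]
Let $\mathcal D$ be the ball of radius $\delta/3$ about $\theta$. For fixed $r$, Lemma \ref{lem:limit} gives
\[
(\phi_ra_n)(D)\cV_n\longrightarrow(\phi_ra_\infty)(D)T\qquad\text{uniformly on }\mathcal D .
\]
By (\ref{eq:tail}) and Lemma \ref{lem:osc}, applied with $\delta/2$, we have
\[
|a_n(D)\cV_n-(\phi_ra_n)(D)\cV_n|\le C\kappa_r\qquad\text{on }\mathcal D,
\]
uniformly for large $n$. So the two limits can be exchanged. The functions $(\phi_ra_\infty)(D)T$ converge uniformly on $\mathcal D$ to a continuous function $G$, and
\begin{equation}\label{eq:G}
\frac{\cK(\xi^n)}{\cV(\xi^n)}=\big[a_n(D)\cV_n\big](\theta^n)\longrightarrow G(\theta).
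\end{equation}

Finally we compute $G(u,\theta')$ for $u\in Z$. We apply (\ref{eq:JT}) to $f(s)=\phi_r(s)a_\infty(s)e^{i\inner s{(u,\theta')}}$. The function $b^{(j)}=b/b_{\Theta_j}$ is $W_j$-invariant, and $\phi_r$ is radial. Hence
\[
Sf(\l)=\phi_r(\bw\l)\,e^{i\inner\l u}\ \frac{b^{(2)}(iw_2\l)\,b^{(3)}(iw_3\l)}{b(-i\l)}\ \psi^{\Theta_2}_{iw_2\l}(\theta_2)\,\psi^{\Theta_3}_{iw_3\l}(\theta_3).
\]
Multiplying numerator and denominator by $b(i\l)$, we see that the fraction is
\[
c_{\rm HC}\prod_{\a\in\Sigma_0}b_\a(i\l_\a)^{n_\a-1}.
\]
The roots orthogonal to $Z$ contribute a positive constant. The others contribute
\[
\prod_{\a\in\Sigma^>}b_\a(i\l_\a)^{d_\a}\ \prod_{\a\in\Sigma^>}\Big(\frac{b_\a(-i\l_\a)}{b_\a(i\l_\a)}\Big)^{n_{-\a}-1}.
\]
For $\l\in Z$, the quotient in the last product depends only on the length of $\a$ and on $\pr_Z\a$. So this product equals $1$, by Corollary \ref{cor:balance}.

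Since $b_\a(\zeta)/\zeta=c_\a(\zeta)$, it follows from (\ref{eq:JT}) and (\ref{eq:Q}) that the Fourier transform of $u\mapsto(\phi_ra_\infty)(D)T(u,\theta')$ is $c_2\,\phi_r(\bw\l)$ times that of $\mathcal Q$. Here $c_2>0$ is independent of $r$. Letting $r\to\infty$, we get $G(u,\theta')\,du=c_2\mathcal Q$ near $\theta_1$. The theorem now follows from (\ref{eq:lower}) and (\ref{eq:G}).
\end{proof}

\begin{Ex}[The rank-one case]
In Example \ref{ex:rankone}, let $x,y,z\to\infty$ with $t=y+z-x$ fixed. Then $\Sigma^>$ has one element, $d_\a=1$, and the kernel tends to a multiple of $(1-e^{-t})^{k-1}$. This is a multiple of $q_\a(t)$. If instead $z$ and $u=x-y$ are fixed, then $d_\a=0$. The limit is a multiple of $(\cosh z-\cosh u)^{k-1}$, which is the density in the Laplace representation of $\varphi_\l(z)$.
\end{Ex}

We can now prove the main result.

\begin{Thm}\label{thm:main}
Let $(\fa,\Sigma,m)$ be any triple with $\Sigma$ irreducible and $m$ positive, and let $\delta>0$. There are $R,C>0$ with the following property. Let $\xi\in\cH$ be at distance at least $\delta$ from $\partial\cH$ and from the Horn hyperplanes. Suppose that
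\begin{enumerate}
\item[(a)] $\beta(\xi_j)\ge R$ for at least two indices $j$; or
\item[(b)] $\Sigma$ is reduced, $m$ is constant, and $\beta(\xi_j)\ge R$ for at least one index $j$.
\end{enumerate}
Then
\[
0<C^{-1}\cV(\xi)\le\cK(\xi)\le C\,\cV(\xi).
\]
The condition on the distance from the Horn hyperplanes can be dropped if \textup{(\ref{eq:I})} holds. This is the case if $m_\a+m_{2\a}>4/\mathsf h$ for all $\a\in\Sigma_0$.
\end{Thm}

\begin{proof}
Suppose that the estimate fails with $R=C=n$ at a point $\xi^n$, for every $n$. By the symmetry in the three variables, we can assume that $\beta(\xi_1^n)\ge\beta(\xi_2^n)\ge\beta(\xi_3^n)$. Then Theorem \ref{thm:profile} applies. It shows that a subsequence of $\cK(\xi^n)/\cV(\xi^n)$ has a finite positive limit, which is a contradiction. The last two sentences follow from the definition of $E_\delta$ and Remark \ref{rem:I}.
\end{proof}

For $x,y\in\fa^+$, the Horn polytope is $\cH_{x,y}=\{z\in\overline{\fa^+}:(x,y,z^*)\in\cH\}$. Let $\cH_{x,y}^\delta$ be the set of its points at distance at least $\delta$ from the walls and from the finitely many hyperplanes that make up $\{z:(x,y,-z)\in\mathcal A\}$. By (\ref{eq:density}), Theorem \ref{thm:main} has the following consequence.

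\begin{Cor}
For every triple and every $\delta>0$ there is $R>0$ so that the following hold.
\begin{enumerate}
\item[(a)] If $\beta(x)\ge R$ and $\beta(y)\ge R$, then $\delta_x*\delta_y$ has a strictly positive continuous density on $\cH^\delta_{x,y}$.
\item[(b)] Suppose that $\Sigma$ is reduced, that $m$ is constant, and that $\beta(x),\beta(y)\ge\delta$. Then the density of $\delta_x*\delta_y$ is strictly positive at every $z\in\cH_{x,y}^\delta$ with $\beta(z)\ge R$. If moreover $\beta(x)\ge R$, it is strictly positive on all of $\cH^\delta_{x,y}$.
\end{enumerate}
\end{Cor}

\begin{Rem}
For symmetric spaces, Kapovich, Leeb and Millson \cite{KLM} showed that the support of $\delta_x*\delta_y$ depends only on the Weyl group. Theorems \ref{thm:bulk} and \ref{thm:main} show that, at infinity, the same is true of the size of the kernel. The multiplicities enter through the constant $b(0)$ and through the boundary profiles (\ref{eq:Q}). As far as we know, this is new even for symmetric spaces of higher rank that do not come from complex groups.
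\end{Rem}

We end with the limits of the method. The constant $R$ comes from a compactness argument and is not explicit. For unequal multiplicities with only one argument far from the walls, some $d_\a$ may equal $-1$, and we have no substitute for (\ref{eq:B}). Finally, Section \ref{sec:faces} depends on the regularity of $\zeta_1$. It forces the stabilizers of the points of $X$ to be abelian, and this is why only rank-one $c$-functions appear in (\ref{eq:Q}). When all three arguments stay near the walls, the limits contain the product kernels of parabolic subsystems, and the original problem reappears in lower rank.

\end{document}
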